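\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\mathbb{H}}
\begin{document}

\title{Low energy excitations of a mixture of two pseudospin-$\frac12$ Bose gases across the transition at isotropic spin exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the low energy excitations of two species of pseudospin-$\frac12$ bosons with interspecies spin exchange from the many-body Hamiltonian, in the mean-field limit of a large atom number $N$. The errors are bounded uniformly in the exchange anisotropy and in the population imbalance. The results thus cover both ordered phases and the entangled condensate between them, for which a theory beyond the single orbital-mode approximation has been lacking. There are four branches of elementary excitations throughout. The homogeneous excitations are in one-to-one correspondence with the levels of a rotor in a monopole field, with a relative error $O(N^{-1/2})$ in the critical window. The known oscillator spectrum of frequency $\Delta$ is recovered when $N\Delta\gg1$. For equal populations the energy gap is a scaling function of $N^2$ times the anisotropy, with a cusp maximum at the isotropic point.
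\end{abstract}

\maketitle

\section{Introduction}

A spinor condensate has excitations of two kinds. Its sound and spin waves have energies that stay finite as the atom number $N$ grows, while the rotations of its total spin have energies of order $1/N$. The former are usually obtained by expanding around one ordered state, and the latter by keeping a single orbital mode. Neither method is controlled where the ordered state changes.

A mixture of two pseudospin-$\frac12$ gases has such a point. Its two spins are antiparallel, and lie in the $xy$ plane or along the $z$ axis according as the transverse exchange $g_e$ or the longitudinal exchange $g_z$ is larger. At $g_e=g_z$ the single-mode ground state is an entangled condensate~\cite{shiniu}. For $g_e>g_z$, Ge and Shi~\cite{geshi} constructed a field theory of the phases. They found four elementary excitations, one with a gap $\Delta$, and homogeneous excitations with energies $\frac12\kappa S_z^2+n\Delta$. They left the point $g_e=g_z$ open. For equal populations their gap vanishes there, whereas Gross-Pitaevskii-like equations give a gap that peaks there and survives as $N\to\infty$~\cite{wushi}. Related work treated the single-mode Hamiltonian semiclassically~\cite{wushi2}, and extended the field theory to the other ordered phases and to one dimension~\cite{geshi2}.

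Bogoliubov theory has been proved in the mean-field limit for one species~\cite{bog} and for mixtures without spin exchange~\cite{mno}. Degenerate Hartree minimizers are allowed in Ref.~\cite{ns}, but the accuracy there does not reach spacings of order $1/N$. The expansion to higher orders in Ref.~\cite{bps} needs a unique nondegenerate minimizer. Ref.~\cite{ors} combines a two-mode model with Bogoliubov fluctuations for the ground state in a double well. In the present problem the minimizers change from a circle to a sphere and then to two points. Moreover, the orbital fluctuations shift each level by about $N$ times the spacing that we wish to find.

In this paper we solve the problem in the mean-field limit, uniformly through the transition. The main result is Eq.~(\ref{main}), which compares every low level of the many-body Hamiltonian with the corresponding single-mode level. Together with the exact rotor form (\ref{rotor}), it gives the spectrum (\ref{window}) in the critical window and the gap (\ref{gapscaling}). We also prove the homogeneous spectrum of Ref.~\cite{geshi} for $N\Delta\gg1$, correct the dispersion of its gapped branch, and show that no branch is gapped in the entangled condensate with equal populations.

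Several ideas are borrowed. The rotor picture of finite ordered systems is due to Anderson, and its crossover to an oscillator and its monopole term are known from effective theories~\cite{rotors}. Rotor and spin waves were separated approximately in Ref.~\cite{rcm}. Our coherent states follow Ref.~\cite{lieb}. The exact mapping uses the effective potential method~\cite{uz}, which has been applied to two equal spins~\cite{op}; a related rotor mapping exists for spin-1 condensates~\cite{bsd}. What is new is the uniform control of all the other orbital modes, on a scale finer than the rotor spacing.

\section{The model}

Two species $\alpha=a,b$, with masses $m_\alpha$ and atom numbers $N_\alpha$, occupy a periodic box of unit volume. We write $N=N_a+N_b$, $\nu_\alpha=N_\alpha/N$, $s_\alpha=N_\alpha/2$ and $q=s_a-s_b$. We regularize the contact interaction of Ref.~\cite{geshi} by smearing the densities with a bounded even function $f\ge0$ of integral one,
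\[
\rho_\alpha(x)=\sum_{j\in\alpha}f(x-x_j),\qquad
\mathcal S_{\alpha i}(x)=\frac12\sum_{j\in\alpha}f(x-x_j)\tau_i^{(j)},
\]
where $\tau_i$ are the Pauli matrices. With $T$ the kinetic energy and $g_x=g_y=g_e$, the Hamiltonian is
\begin{equation}
H=T+\frac1N\int dx\Big[\frac{g_a}2\rho_a^2+\frac{g_b}2\rho_b^2+\frac{g_{ab}}2\rho_a\rho_b
+2\sum_{i=x,y,z}g_i\mathcal S_{ai}\mathcal S_{bi}\Big].
\end{equation}
The pair potential has Fourier coefficients $v_k=\hat f(k)^2$, with $0\le v_k\le v_0=1$ and $\sum_kv_k<\infty$. Our $g/N$ corresponds to a coupling divided by the volume in Ref.~\cite{geshi}, and our $g\nu_\alpha$ to a coupling times a density. $H$ conserves momentum and the component $S_z$ of the total spin $\mathbf S=\mathbf S_a+\mathbf S_b$. It is also invariant under the spin flip, that is, the rotation by $\pi$ about $x$.

Let $g_+$ and $g_-$ be the larger and the smaller of $g_e$ and $g_z$. We assume antiferromagnetic exchange and miscibility,
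\begin{equation}
g_a,g_b,g_e>0,\qquad g_z\ge0,\qquad 4g_ag_b\ge(g_{ab}-g_+)^2,\qquad 0<\nu_a<1. \label{assume}
\end{equation}
The mean-field limit is $N\to\infty$ with the box, the masses and $f$ fixed. The box may contain any fixed number of healing lengths. The couplings and $\nu_a$ may depend on $N$ in any way within a compact set satisfying (\ref{assume}). Throughout, $N$ is large, and the positive constants $c$ and $C$ are uniform on this set. We put
\begin{equation}
\delta=|g_e-g_z|,\qquad \Delta^2=g_e^2(\nu_a-\nu_b)^2+2g_e\delta\,\nu_a\nu_b .
\end{equation}
For $g_e>g_z$, $\Delta$ is the gap of Ref.~\cite{geshi}.

The exchange at zero momentum transfer is
\begin{equation}
H_s=K(S_{ax}S_{bx}+S_{ay}S_{by})+JS_{az}S_{bz},\qquad K=2g_e/N,\quad J=2g_z/N .
\end{equation}
Let $W$ be the whole interaction at nonzero momentum transfer. Define $\hat{\mathbf n}_\alpha=\mathbf S_\alpha/s_\alpha$ and $Z_\alpha=s_\alpha(s_\alpha+1)-\mathbf S_\alpha^2$. Completing squares in $H_s$ gives $H=E_c+h+F$, with
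\begin{align}
E_c&=\frac1{2N}\big[g_aN_a^2+g_bN_b^2+(g_{ab}-g_+)N_aN_b\big]-\frac{g_+}2,\nonumber\\
h&=\frac{s_as_b}N\sum_i\big[g_i(\hat n_{ai}+\hat n_{bi})^2+(g_+-g_i)(\hat n_{ai}^2+\hat n_{bi}^2)\big]
\equiv\frac1N\sum_{l=1}^9X_l^2,\label{h}\\
F&=T+W+g_+(\nu_bZ_a/N_a+\nu_aZ_b/N_b).\nonumber
\end{align}
Each $X_l$ is a bounded multiple of a component of $\mathbf S$, plus a combination of the $S_{\alpha i}$ with coefficients $O(\Delta)$. We call a direction $i$ hard if $g_i<g_+$. Then
\begin{equation}
(\hat{\mathbf n}_a+\hat{\mathbf n}_b)^2\le Ch/N,\qquad \delta\,\hat n_{\alpha i}^2\le Ch/N\quad(i\text{ hard}). \label{hard}
\end{equation}
The single-mode space $\cV$ consists of the states with all atoms at zero momentum. On $\cV$ the two spins have lengths $s_a$ and $s_b$, and $h$ equals $H_s$ up to a constant. We denote its levels there with $S_z=M$ by $\lambda_0(M)\le\lambda_1(M)\le\cdots$, and those of $H$ by $E_n(M)$. The lowest of all are $\lambda_0$ and $E_0$.

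We need some bounds on low energy states. Let $\cN$ be one plus the number of atoms with nonzero momentum. It commutes with $T$ and with all $S_{\alpha i}$, and $\cN\le C(T+1)$. We write $B=O(a\cN)$ if $\|\cN^{-1/2}B\cN^{-1/2}\|\le Ca$. For $k\ne0$ and $\tau=1$ or $\tau_i$, the density components are
\begin{equation}
D_k=\sum_{j\in\alpha}e^{-ikx_j}\tau^{(j)}=\alpha_0^\dagger\tau\alpha_k+\alpha_{-k}^\dagger\tau\alpha_0+D_k',
\qquad \|D_k'\Psi\|\le\|\cN\Psi\|, \label{Dk}
\end{equation}
where $\alpha_k$ is the spinor of annihilation operators. Thus $\|D_k\Psi\|\le C\sqrt N\|\cN^{1/2}\Psi\|$. As $W$ is bilinear in the $D_k$ with coefficients $O(v_k/N)$, it follows that $W$ and its first two commutators with the $S_{\alpha i}$ are $O(\cN)$. The anisotropic part of $W$ carries an extra factor $\delta$.

At fixed positions of the atoms, $\boldsymbol\tau^{(j)}\cdot\boldsymbol\tau^{(j')}\le1$ for $j\neq j'$ gives $4\sum_i\mathcal S_{\alpha i}^2\le(\rho_\alpha+\|f\|_\infty)^2$. The Schwarz inequality then yields
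\[
2\sum_ig_i\mathcal S_{ai}\mathcal S_{bi}\ge-\tfrac12g_+(\rho_a+\|f\|_\infty)(\rho_b+\|f\|_\infty).
\]
The resulting quadratic form in the densities is convex by (\ref{assume}), so uniform densities minimize it. Hence $H-E_c\ge T-C$. Since also $F\ge-C\cN$,
\begin{equation}
H-E_c\ge c(T+\cN+h)-C. \label{apriori}
\end{equation}
A product state with antiparallel spins and no hard component shows that $\lambda_0\le C$ and $E_0\le E_c+C$.

Let $\Pi$ project on the energies $H-E_c$ below any fixed value. For normalized $\Psi=\Pi\Psi$ and every $p$,
\begin{equation}
\langle\Psi,(T+h+1)\cN^p\Psi\rangle\le C_p. \label{moments}
\end{equation}
Indeed, $W$ changes $\cN$ by at most two, so
\[
\langle\cN^p(H-E_c)\cN^p\rangle=\mathrm{Re}\langle\cN^{2p}(H-E_c)\rangle+\tfrac12\langle[\cN^p,[W,\cN^p]]\rangle\le C\|\cN^p\Pi\|^2 .
\]
With (\ref{apriori}) this gives (\ref{moments}) by induction in steps of $\frac12$.

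\section{Effective Hamiltonian of low energy excitations}

The direction of the condensate spins must be free to fluctuate. We therefore represent the zero-momentum atoms by unit spinors $u=(u_a,u_b)$, with the normalized invariant measure. For $n_0$ such atoms of one species, set $(\cC\Psi)(u_\alpha)=\sqrt{n_0+1}\,\langle u_\alpha^{\otimes n_0}|\Psi\rangle$. Applied to both species, $\cC$ maps states isometrically to functions of $u$ with values in the Fock space of nonzero momenta. From the definition,
\begin{align*}
\cC\alpha_{0\sigma}^\dagger\Psi&=\sqrt{n_0+2}\,\bar u_{\alpha\sigma}\cC\Psi,\\
\big\|\cC\alpha_{0\sigma}\Psi-\sqrt{n_0+1}\,u_{\alpha\sigma}\cC\Psi\big\|^2
&=\frac{n_0+1}{n_0+2}\|\alpha_{0\sigma}^\dagger\Psi\|^2-\|\alpha_{0\sigma}\Psi\|^2\le\|\Psi\|^2 .
\end{align*}
On states with $N_\alpha+O(1)$ atoms, each substitution
\begin{equation}
\alpha_{0\sigma}\to\sqrt{N_\alpha}\,u_{\alpha\sigma},\qquad
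\alpha_{0\sigma}^\dagger\to\sqrt{N_\alpha}\,\bar u_{\alpha\sigma} \label{sub}
\end{equation}
therefore makes an error of norm at most $C\|\cN^{1/2}\Psi\|$.

In particular $\hat{\mathbf n}_\alpha$ becomes $\mathbf n_\alpha=u_\alpha^\dagger\boldsymbol\tau u_\alpha$, with an error $CN^{-1/2}\|\cN^{1/2}\Psi\|$. Let $d_1=|\mathbf n_a+\mathbf n_b|$, and let $d_2$ be the length of the hard part of $\mathbf n_a$. By (\ref{hard}),
\begin{equation}
\|d_1\cC\Psi\|^2\le\frac CN\langle h+\cN\rangle,\qquad
\delta\|d_2\cC\Psi\|^2\le\frac CN\langle h+\delta\cN\rangle. \label{local}
\end{equation}
Low energy states thus concentrate on the set $\cZ$ of classical minima, where $d\equiv d_1+\sqrt\delta\,d_2$ vanishes.

We now apply (\ref{sub}) to $F$. In $W$ we drop $D_k'$, so that $N^{-1/2}D_k$ becomes
\[
\mathbb D_k=\sqrt{\nu_\alpha}\,(u_\alpha^\dagger\tau\alpha_k+\alpha_{-k}^\dagger\tau u_\alpha),
\]
with an error $CN^{-1/2}\|\cN\Psi\|$. Next, $Z_\alpha$ is twice the number of singlet pairs. That is, $Z_\alpha=\sum Z_{kk'}^\dagger Z_{kk'}$ over unordered pairs of momenta, with $Z_{kk'}=\alpha_{k\uparrow}\alpha_{k'\downarrow}-\alpha_{k\downarrow}\alpha_{k'\uparrow}$. The terms with $k,k'\ne0$ sum to at most $\cN^2$ and are dropped. The others become $N_\alpha\mathbb M_\alpha$, where $\mathbb M_\alpha$ counts the excited atoms with spin orthogonal to $u_\alpha$. We obtain a quadratic Hamiltonian $\bH(u)$, and the errors just listed give
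\begin{equation}
|\langle\Phi,F\Psi\rangle-\langle\cC\Phi,\bH\,\cC\Psi\rangle|
\le\frac C{\sqrt N}\big(\|\cN^{1/2}\Phi\|\|\cN\Psi\|+\|\cN\Phi\|\|\cN^{1/2}\Psi\|\big). \label{quad}
\end{equation}

To write $\bH$ explicitly, choose rotations $R_\alpha$ taking the third axis to $\mathbf n_\alpha$. We refer the spins of the excited atoms to these frames, and absorb the phase of $u_\alpha$ in their operators. This unitary change commutes with $T$ and $\cN$. Let $\sqrt{2\nu_\alpha}\,\chi_{\alpha i}(k)$ be $\mathbb D_k$ for $\tau=\tau_i$ in the new frame. Then $\chi_{\alpha1}$ and $\chi_{\alpha2}$ are canonically conjugate spin fluctuations, and $\chi_{\alpha3}$ is the density fluctuation. With $r_k=v_k\sqrt{\nu_a\nu_b}$,
\begin{equation}
\bH=T+g_+(\nu_b\mathbb M_a+\nu_a\mathbb M_b)
+\sum_{k\ne0}\Big[v_k\sum_\alpha g_\alpha\nu_\alpha\chi_{\alpha3}^\dagger\chi_{\alpha3}
+r_kg_{ab}\chi_{a3}^\dagger\chi_{b3}+r_k\sum_{ij}\gamma_{ij}\chi_{ai}^\dagger\chi_{bj}\Big], \label{HB}
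\end{equation}
where $\gamma=R_a^T\mathrm{diag}(g_e,g_e,g_z)R_b$.

On $\cZ$ we take $R_b=R_a\,\mathrm{diag}(1,-1,-1)$, with the second axis of $R_a$ along $z$ if $g_e>g_z$. In all cases $\gamma$ then equals $\gamma_0=\mathrm{diag}(g_e,-g_-,-g_+)$. We call the corresponding operator $\bH_0$. For general $u$, choose $R_a$ within $Cd_2$ of such a frame, and $R_b$ within $Cd_1$ of $R_a\,\mathrm{diag}(1,-1,-1)$. A common rotation affects only the anisotropic part of $\gamma$, so $\|\gamma-\gamma_0\|\le C(d_1+\delta d_2)$. In these frames,
\begin{equation}
\bH(u)=\bH_0+O(d\,\cN). \label{H0}
\end{equation}

\section{Elementary excitations}

In $\bH_0$ density and spin decouple. Put $\epsilon_\alpha=k^2/2m_\alpha$, $A_a=\epsilon_a+g_+\nu_b$ and $A_b=\epsilon_b+g_+\nu_a$. Hamilton's equations show that $\omega_{I,II}^2$ and $\omega_{III,IV}^2$ are, respectively, the eigenvalues of
\begin{gather}
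\begin{pmatrix}\epsilon_a&0\\0&\epsilon_b\end{pmatrix}
\begin{pmatrix}\epsilon_a+2v_kg_a\nu_a&(g_{ab}-g_+)r_k\\(g_{ab}-g_+)r_k&\epsilon_b+2v_kg_b\nu_b\end{pmatrix},\label{dens}\\
\begin{pmatrix}A_a&g_er_k\\g_er_k&A_b\end{pmatrix}
\begin{pmatrix}A_a&-g_-r_k\\-g_-r_k&A_b\end{pmatrix}.\label{spin}
\end{gather}
Each of the four factors is at least $\mathrm{diag}(\epsilon_a,\epsilon_b)$, and the pairing terms are summable in $k$. The usual diagonalization for each pair $\pm k$ therefore applies. It gives the levels
\[
\cE=E_B+\sum_{j,k}n_{jk}\,\omega_j(k),\qquad n_{jk}=0,1,\dots,
\]
where $E_B$ is the energy of the unique ground state. That state is separated by a gap of at least $c$, and its overlap with the vacuum is at least $c$. Doubling the masses shows that $\bH_0\ge T/2-C$. These facts imply
\begin{equation}
\cN\le C(\bH_0-E_B+1),\qquad \langle\bH_0-E_B\rangle\ge c\langle\cN\rangle\ \text{ on states orthogonal to the vacuum}. \label{coercive}
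\end{equation}

We next connect these levels with those of $H$. By compactness it suffices to take a sequence along which the parameters converge. In the following argument $\bH$, $d$ and $\cZ$ refer to the limit.

Take an occupation-number state with $j_\alpha$ excited atoms of species $\alpha$, multiply it by a monomial of degree $j_\alpha$ in each $u_\alpha$, and project on the level $\cE$ of $\bH(u)$. This gives a continuous family of eigenvectors $\Xi(u)$ on $\cZ$. It has a definite momentum, and it transforms in a definite way under rotations about $z$ and under the phases of the $u_\alpha$. Finitely many such families span the eigenspace at every point of $\cZ$.

Approximate $\Xi$ within $\eta$, uniformly on $\cZ$ in the norm $\|(T+1)\,\cdot\,\|$, by a polynomial in $u,\bar u$ involving finitely many occupation-number states. Averaging over the symmetries preserves the transformation laws. Reading (\ref{sub}) backwards, in normal order, turns this polynomial into a map $\cT$ from $\cV$ to the many-body space. It conserves $N_a$ and $N_b$, and it acts as multiplication by the polynomial up to $O(N^{-1/2})$.

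The commutators of $\cT$ with the spins are maps of the same kind, hence bounded. Thus
\[
[h,\cT]=\frac1N\sum_l\big(2[X_l,\cT]X_l+[X_l,[X_l,\cT]]\big)
\]
is small. Using (\ref{quad}) for $F$, and (\ref{local}) to discard $u$ away from $\cZ$, we get for $\phi\in\cV$
\begin{equation}
\|(H-E_c)\cT\phi-\cT(h+\cE)\phi\|\le C\eta\|\phi\|+o(1)\|(h+1)^{1/2}\phi\|. \label{inter}
\end{equation}
If $\phi$ is a normalized eigenvector of $h$ with bounded eigenvalue $\lambda$, then $\|\cT\phi\|\ge c$ for one of the families. So $H-E_c$ has an eigenvalue within $C\eta+o(1)$ of $\lambda+\cE$.

Conversely, let $\Psi$ be a normalized eigenvector with bounded $E-E_c$. Then $\cC\Psi$ concentrates on $\cZ$ and has bounded kinetic energy. Since $\bH\le C(T+1)$, half of its weight lies in finitely many levels $\cE$. Hence $\phi_1=\cT^\dagger\Psi$ has norm at least $c$ for one family, with $c$ independent of $\eta$. Put $B=E-E_c-\cE-h$, and test (\ref{inter}) against $\Psi$ with $\phi=\mathrm{sgn}(B)\phi_1$. As $h\le|B|+C$, this gives $\langle\phi_1,|B|\phi_1\rangle\le C\eta+o(1)$, so $B$ has a small eigenvalue. Letting $\eta\to0$, we reach the following result.

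\emph{In each momentum sector and each bounded energy range, every eigenvalue of $H-E_c$ is within $o(1)$ of a number}
\begin{equation}
E_B+\lambda_n(M)+\sum_{j,k}n_{jk}\,\omega_j(k) \label{spectrum}
\end{equation}
\emph{with total momentum $\sum n_{jk}k$, and conversely.} If $g_e-g_z\ge c$, this also holds separately for each $S_z=M$. Indeed, $n_{ax}\pm in_{ay}$ then has modulus one on $\cZ$, and multiplying $\Xi$ by a power of it makes $\cT$ conserve $S_z$.

The same frequencies govern the response. Write $\mathbb D_k=\sum_\omega\mathbb B_\omega$ over the distinct values $\omega=\pm\omega_j(k)$, by applying the Lagrange interpolation polynomials of the map $[\bH,\cdot\,]$. Each $\mathbb B_\omega$ is polynomial in $u,\bar u$, and $[\bH,\mathbb B_\omega]=\omega\mathbb B_\omega$ on $\cZ$. Let $B_\omega$ be the operator obtained from it by (\ref{sub}). The estimates above, with (\ref{moments}), give $\Pi(H-E-\omega)B_\omega\Psi\to0$ for every fixed cutoff, and $B_\omega\Psi$ has bounded mean excitation energy. \emph{The spectral weight of $N^{-1/2}D_k\Psi$ therefore concentrates at the energy transfers $\pm\omega_j(k)$.}

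For $g_e>g_z$, Eq.~(\ref{spin}) gives $\omega_{IV}=\Delta$ at $k=0$, as in Ref.~\cite{geshi}. The dispersion differs from that of Ref.~\cite{geshi} already at order $k^2$, because the gradient energy of the amplitudes was dropped there. For equal masses and populations and $v_k=1$,
\[
\omega_{IV}^2=\Delta^2+\tfrac12(3g_e-g_z)\epsilon_a+\epsilon_a^2,
\]
whereas the phase-only theory has $g_e-g_z$ in place of $3g_e-g_z$. For $N_a=N_b$, $g_e>g_z$ and $v_k=1$, our frequencies agree with the large-$N$ form of those in Ref.~\cite{wushi}. At $g_e=g_z$, however, we find
\begin{equation}
\omega_{III,IV}=\sqrt{\tfrac14(A_a+A_b)^2-g_e^2r_k^2}\mp\tfrac12|A_a-A_b|.
\end{equation}
For equal populations all four expressions then vanish at $k=0$. The gapped branch found at this point in Ref.~\cite{wushi}, where the spin state is held fixed while the orbitals move, is absent in the mean-field limit.

\section{Homogeneous excitations}

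The error in (\ref{spectrum}) hides level spacings of order $1/N$. To resolve them we eliminate the excited modes exactly, by the Feshbach method. We do not compute the resulting self-energy. We show that it varies slowly under spin rotations, and that symmetry then makes it almost constant.

We first make $F$ stable away from $\cZ$, by adding a term that will be removed later:
\[
F'=F+Y,\qquad Y=\Lambda\big(h\cN/N+\cN^3/N^2\big).
\]
By (\ref{local}), (\ref{quad}) and (\ref{H0}), replacing $F$ by $\bH_0$ in an expectation value costs at most $\eta\langle\cN\rangle+C\langle(h+\cN)\cN\rangle/\eta N$. For a large enough constant $\Lambda$ this is at most $2\eta\langle\cN\rangle+\langle Y\rangle$. Let $P$ project on $\cV$, and let $Q=1-P$. By (\ref{coercive}) we can fix $\eta$, $\Lambda$ and $c_1>0$ so that
\begin{equation}
F'\ge E_B-c_1/2,\qquad Q(F'-e)Q\ge c\,\cN Q\quad\text{for }|e-E_B|\le c_1. \label{stable}
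\end{equation}

For such $e$ define $G=[Q(F'-e)Q]^{-1}$, $U=(1-GW)P$ and $\Sigma=P(F'-e)U$. Every state is uniquely $\Psi=U\phi+\Phi$, with $\phi=P\Psi$ and $\Phi=Q\Phi$. Since $Q(F'-e)U=0$,
\begin{equation}
\langle\Psi,(F'-e)\Psi\rangle=\langle\phi,\Sigma\phi\rangle+\langle\Phi,(F'-e)\Phi\rangle. \label{feshbach}
\end{equation}
The operator $\cN^{1/2}G\cN^{1/2}$ is bounded, and $[S_{\alpha i},G]=-G[S_{\alpha i},F']G$. Only $W$ and $Y$ contribute to commutators of $F'$ with the spins, and these contributions are $O(\cN)$. Hence $\cN^{1/2}U$, $\Sigma$ and their first two commutators with the $S_{\alpha i}$ are bounded uniformly in $N$.

Averaging $F'$ over global spin rotations preserves (\ref{stable}). The averaged operator defines rotation-invariant $\bar U$ and $\bar\Sigma$, with the same bounds. By the resolvent identity, $U-\bar U$ and $\Sigma'=\Sigma-\bar\Sigma$ are $O(\delta)$ in norm, and so are their first two commutators. The form of $X_l$ now gives
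\begin{equation}
\|[X_l,U]\|\le C\Delta. \label{XU}
\end{equation}

Consider first $\bar\Sigma$, which is a function $\bar\Sigma(L)$ of the total spin $L=|q|,\dots,N/2$. Let $P_L$ project on spin $L$ in $\cV$, and define $\cD_\alpha B=\sum_i[S_{\alpha i},[S_{\alpha i},B]]$. Since $\mathbf S_a$ changes $L$ by at most one, any invariant $B$ satisfies
\[
\sum_{L'\le L}\mathrm{Tr}(P_{L'}\cD_aB)=w_L\,[B(L)-B(L+1)],\qquad
w_L=2\sum_i\mathrm{Tr}(P_LS_{ai}P_{L+1}S_{ai}).
\]
For $B_0=\mathbf S_a\cdot\mathbf S_b$ we have $\cD_aB_0=2B_0$ and $B_0(L+1)-B_0(L)=L+1$. As long as $B_0(L)\le-s_as_b/2$, it follows that
\[
(L+1)\,w_L\ge s_as_b\sum_{L'\le L}\mathrm{Tr}P_{L'} .
\]
Taking $B=\bar\Sigma$ and using $\|\cD_a\bar\Sigma\|\le C$, we get $|\bar\Sigma(L+1)-\bar\Sigma(L)|\le C(L+1)/N^2$. Summation gives
\[
|\bar\Sigma(L)-\bar\Sigma(|q|)|\le C[B_0(L)-B_0(|q|)]/N^2 .
\]
For larger $L$ this holds too, because $\bar\Sigma$ is bounded and $B_0(|q|)\le-s_as_b$. On $\cV$, $2B_0$ differs by a constant from the nonnegative operator $s_as_b(\hat{\mathbf n}_a+\hat{\mathbf n}_b)^2$. By (\ref{hard}), therefore,
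\begin{equation}
\pm[\bar\Sigma-\bar\Sigma(|q|)]\le Ch/N. \label{iso}
\end{equation}

For $\Sigma'$ we use its expectation $\sigma(u)$ in the product state $|u\rangle\in\cV$. This function has gradient $O(\delta)$. By symmetry it has a constant value $\sigma_0$ on $\cZ$. Thus
\[
|\sigma-\sigma_0|\le C\delta(d_1+d_2)\le C\delta N^{-1/2}(1+Nd_1^2+Nd_2^2).
\]
Berezin's formula~\cite{berezin} states that, for one spin of length $N_\alpha/2$,
\[
(N_\alpha+1)\int du\,\langle u|B|u\rangle\,|u\rangle\langle u|
=\prod_{j=1}^\infty\Big[1-\frac{\cD_\alpha}{(N_\alpha+j)(N_\alpha+j+1)}\Big]B .
\]
Since $\cD_\alpha B=2s_\alpha(s_\alpha+1)B-2\sum_iS_{\alpha i}BS_{\alpha i}$, each factor is completely positive and fixes the identity, so it is a contraction. The product thus changes $B$ by at most $\|\cD_\alpha B\|/(N_\alpha+1)$. Applying this to both spins gives $\|\Sigma'-\cC^\dagger\sigma\cC\|\le C\delta/N$ on $\cV$. With (\ref{local}), (\ref{iso}) and $\delta\le C\Delta^2$, we conclude that
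\begin{equation}
\pm[\Sigma-\Sigma_0(e)]\le CN^{-1/2}(h+\Delta^2),\qquad \Sigma_0(e)=\bar\Sigma(|q|)+\sigma_0 . \label{flat}
\end{equation}

We can choose $e$ so that $\Sigma_0(e)=0$. Fix $u\in\cZ$, for which $\langle u|\Sigma|u\rangle=\Sigma_0+O(N^{-1/2})$. At $e=E_B-c_1$, Eqs.~(\ref{stable}) and (\ref{feshbach}) give $\Sigma\ge c_1/2$. At $e=E_B+c_1$, truncate the ground state of $\bH(u)$ to a large fixed number of excited atoms, and give all other atoms zero momentum and the spinors $u$. This state has $\langle h\rangle\le C$ and $\langle F'\rangle\le E_B+c_1/2$, and its projection on $\cV$ is a multiple of $|u\rangle$. So (\ref{feshbach}) gives $\langle u|\Sigma|u\rangle\le-c_1/2$. The continuous function $\Sigma_0$ has a zero in between, and we fix $e$ there.

Now put $H'=H-E_c-e=h+(F'-e)-Y$. The operator $(U^\dagger U)^{-1/2}$ and the isometry $\tilde U=U(U^\dagger U)^{-1/2}$ also obey (\ref{XU}), because $1\le U^\dagger U\le C$. For any $B$ obeying (\ref{XU}),
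\begin{equation}
\langle B\Psi,hB\Psi\rangle\le\frac{1+N^{-1/2}}N\sum_l\|BX_l\Psi\|^2+CN^{-1/2}\Delta^2\|\Psi\|^2. \label{commute}
\end{equation}
Let $\theta=N^{-1/2}\Delta^2+N^{-2}$. From (\ref{feshbach}), (\ref{flat}), (\ref{commute}) and $Y\ge0$ we obtain the upper bound
\begin{equation}
\tilde U^\dagger H'\tilde U\le(1+CN^{-1/2})h+C\theta. \label{upper}
\end{equation}

For the lower bound take a normalized $\Psi=\Pi\Psi$. Since $\cN\le N^{1/2}+\cN^3/N$, Eq.~(\ref{moments}) gives $\langle Y\rangle\le CN^{-1/2}\langle h\rangle+CN^{-2}$. Write $\Psi_\parallel=\tilde U^\dagger\Psi$ and $\Psi_\perp=(1-\tilde U\tilde U^\dagger)\Psi$. The latter equals $(1-\tilde U\tilde U^\dagger)\Phi$, so $\|\cN^{1/2}\Psi_\perp\|\le C\|\cN^{1/2}\Phi\|$. As $P$ commutes with $h$, Eqs.~(\ref{stable}), (\ref{feshbach}) and (\ref{flat}) yield
\begin{equation}
\langle H'\rangle\ge(1-CN^{-1/2})\langle h\rangle+c\|\cN^{1/2}\Psi_\perp\|^2-C\theta. \label{lower1}
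\end{equation}

We also need $h\ge\lambda_0-CN^{-1/2}\cN$ on the whole space. At a given $\cN$ the spins have lengths $s_\alpha-j_\alpha$ with $0\le j_\alpha<\cN$. Such a spin is contained in the sum of a spin $s_\alpha$ and a spin $j_\alpha$. The triangle inequality for $(\sum_l\|X_l\Psi\|^2)^{1/2}$ gives $\langle h\rangle^{1/2}\ge\lambda_0^{1/2}-CN^{-1/2}\cN$, which proves the claim. Inserting this and (\ref{commute}), with $B=\tilde U^\dagger$ and $B=1-\tilde U\tilde U^\dagger$, into (\ref{lower1}), we find for some $c_0>0$
\begin{equation}
\langle H'\rangle\ge(1-CN^{-1/2})\langle\Psi_\parallel,h\Psi_\parallel\rangle+(\lambda_0+2c_0)\|\Psi_\perp\|^2-C\theta. \label{lower}
\end{equation}

All these maps conserve $S_z$ and momentum, and $\|\Psi_\parallel\|^2+\|\Psi_\perp\|^2=1$. The min-max principle applied to (\ref{upper}) and (\ref{lower}) gives
\[
\min\{(1-CN^{-1/2})\lambda_n(M),\,\lambda_0+2c_0\}-C\theta\le E_n(M)-E_c-e\le(1+CN^{-1/2})\lambda_n(M)+C\theta ,
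\]
where $\lambda_n(M)=\infty$ if $\cV$ has no such level. The next section shows, independently, that $\lambda_0\le C(\Delta+1/N)$. Subtracting the ground state energy, we arrive at the main result.

\emph{There are constants $c_0$ and $C$, independent of $N$, of the anisotropy and of the imbalance, such that}
\begin{equation}
\big|[E_n(M)-E_0]-[\lambda_n(M)-\lambda_0]\big|\le\frac C{\sqrt N}\Big[\lambda_n(M)-\lambda_0+\Delta+\frac1N\Big] \label{main}
\end{equation}
\emph{whenever either excitation energy is at most $c_0$. Levels are counted with multiplicity, and all of them have zero momentum.}

For later use, (\ref{lower1}) at low energy and (\ref{apriori}) at high energy combine to give
\begin{equation}
h\le C(H-E_0+\Delta+1/N). \label{hbound}
\end{equation}

\section{Single orbital-mode approximation}

It remains to find the $\lambda_n(M)$. Use unnormalized spin states with $S_\alpha^\pm|m)=(s_\alpha\mp m)|m\pm1)$. In the sector $M$, represent the state with $S_{az}=M/2+p$ and $S_{bz}=M/2-p$ by $\pm e^{px}$, the sign alternating with $p$. With $s=N/4$,
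\[
H_s=-\frac K2\sum_\pm e^{\pm x}\Big[(s\mp\partial_x)^2-\frac{(q\mp M)^2}4\Big]+J\Big(\frac{M^2}4-\partial_x^2\Big).
\]
Write the wave function as $\Theta^s\varphi$, with $\Theta=K\cosh x+J$. On $\varphi$ the operator acts as
\[
-\Theta\,\partial_x^2-s(s+1)\Big[J+\frac{K^2-J^2}\Theta\Big]+\frac{\Theta M^2}4+\frac K4(q^2\cosh x-2qM\sinh x).
\]
We introduce $z=\tanh(x/2)$ and
\[
\mu=\frac{g_e-g_z}{g_e+g_z},\qquad \zeta=\frac{N(N+4)}4\,\mu .
\]
Then $H_s=\frac14(K+J)\cR-K[s(s+1)-q^2/4]$, where
\begin{equation}
\cR=-(1+\mu z^2)\,\partial_z(1-z^2)\partial_z
+(1+\mu)\Big[\frac{(M-qz)^2}{1-z^2}+\frac{\zeta z^2}{1+\mu z^2}\Big]-\mu M^2. \label{rotor}
\end{equation}
Accordingly $h=\frac14(K+J)\cR$ for $\mu\ge0$, and $h=\frac14(K+J)(\cR-\zeta+\mu q^2)$ for $\mu\le0$.

The operator $\cR$ defines a Sturm-Liouville problem on $(-1,1)$, with weight $(1+\mu z^2)^{-1}$ and bounded eigenfunctions. The spin eigenfunctions are bounded, because $|p|\le s$. If the sector has dimension $n_M$, they are real sums of $n_M$ exponentials times a positive factor, and so have fewer than $n_M$ zeros. By the oscillation theorem, \emph{the spin levels correspond exactly to the lowest $n_M$ levels of $\cR$}.

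Note that $|q|$ and $|\zeta|^{1/2}$ are at most $CN\Delta$. For $\mu\ge0$, take $|M|\le\frac12$ and a trial function of width $(4+N\Delta)^{-1/2}$ at $z=0$. For $\mu<0$, take $M=q$ and a trial function of width $(4+N\Delta)^{-1}$ at $z=1$, where the potential of $\cR-\zeta+\mu q^2$ is at most $CN^2\Delta^2(1-z)$. Both give the bound $\lambda_0\le C(\Delta+1/N)$ used above.

Suppose first that $N\Delta$ stays bounded. This critical window has $\delta=O(N^{-2})$ and $q=O(1)$. Setting $\mu=0$ at fixed $\zeta$ changes each fixed level of $\cR$ by $O(N^{-2})$. What remains is
\[
-\partial_z(1-z^2)\partial_z+\frac{(M-qz)^2}{1-z^2}+\zeta z^2 ,
\]
a particle on a sphere around a monopole of strength $q$, in the potential $\zeta z^2$. For $q=0$ this is the spheroidal wave operator. Call its levels $\ell_n(M)$, and the lowest of all $\ell_0$. By (\ref{main}), \emph{the many-body levels in the critical window are, for fixed $n$ and $M$,}
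\begin{equation}
E_n(M)-E_0=\frac{g_e+g_z}{2N}\,[\ell_n(M)-\ell_0]+O(N^{-3/2}). \label{window}
\end{equation}
At $g_e=g_z$ the right side is $g_e[L(L+1)-|q|(|q|+1)]/N+O(N^{-3/2})$, with one multiplet for each $L\ge|q|$. For equal populations the ground state is thus a unique singlet.

Suppose next that $g_e>g_z$, $N\Delta\to\infty$ and $M^2=o(N\Delta)$. Put $\varpi^2=(1+\mu)(q^2+\zeta)$, so that $\frac12(K+J)\varpi=\Delta[1+O(1/N)]$. In the variable $y=\sqrt\varpi z$, the coefficients of $\cR/\varpi$ converge locally uniformly to those of $-\partial_y^2+y^2$, and its potential is at least $cy^2-o(1)$. Dirichlet and Neumann conditions at a large fixed $|y|$ bound the levels from both sides. Hence
\begin{equation}
\lambda_n(M)=(n+\tfrac12)\Delta+o(\Delta). \label{osc}
\end{equation}

This includes $\lambda_0$, because the single-mode ground state has $|M|\le1$ by an argument of the Lieb-Mattis type~\cite{lm}. Rotate $\mathbf S_b$ by $\pi$ about $z$, and quantize both spins along $x$. The off-diagonal elements of $H_s$ are then negative multiples of $K\pm J$, and they connect all basis states of a given spin-flip parity. The lowest state of each parity is unique and positive, so it is an eigenstate of $S_z^2$. The operator $-S_x^2-S_y^2$ also has nonpositive off-diagonal elements. It thus has a nonnegative lowest state of each parity, and that state has $S_z^2\le1$. The two states overlap, so they share the value of $S_z^2$.

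We now resolve the dependence of $E_0(M)$ on $M$ in the same regime, by a sum rule for the full Hamiltonian. With $\hat n_\alpha^+=\hat n_{\alpha x}+i\hat n_{\alpha y}$, define
\begin{gather*}
O=\tfrac12(\hat n_a^+-\hat n_b^+)+\tfrac12\beta(\hat n_a^++\hat n_b^+),\\
\beta=\frac{g_e^2(\nu_a-\nu_b)}{\Delta^2},\qquad
\kappa=\frac{2g_e(g_e^2-g_z^2)\nu_a\nu_b}{N\Delta^2}.
\end{gather*}
Here $|\beta|\le C/\Delta$ and $\kappa\le C/N$. The spin commutation relations give
\begin{align}
[H_s,O]&=\tfrac12\kappa\big[(\hat n_a^+-\hat n_b^+)S_z+(\hat n_a^++\hat n_b^+)(S_{bz}-S_{az})\big],\label{comm1}\\
\mathrm{Re}\,[O^\dagger,[H_s,O]]&=-\kappa\big(\hat n_{ax}\hat n_{bx}+\hat n_{ay}\hat n_{by}+\beta'\hat n_{az}\hat n_{bz}\big),\label{comm2}
\end{align}
where $\beta'=(1+\beta)N_b/N_a+(1-\beta)N_a/N_b$ is bounded. The only other part of $H$ that fails to commute with $O$ is $W$. Writing
\[
O=\frac{\beta-1}{N_b}S^++\frac{\kappa}{(g_e+g_z)\nu_a\nu_b}S_a^+
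\]
shows that $[W,O]$ is $O(\kappa\cN)$, and that its commutator with $O^\dagger$ is $O(\kappa\cN/N\Delta)$.

Let $\Psi_M$ be the lowest state with $S_z=M$, and let $\cK=H-E_0+\Delta$. By (\ref{main}) and (\ref{osc}), $E_0(M)-E_0=o(\Delta)$ and $E_1(M)-E_0\ge c\Delta$. By (\ref{apriori}) and (\ref{hbound}), $h\le C\cK$ and $\cN\le C\cK/\Delta$. Using (\ref{hard}) and $q\,\hat n_{az}=S_z-s_b(\hat n_{az}+\hat n_{bz})$, we find in the state $\Psi_M$
\[
\langle(\hat{\mathbf n}_a+\hat{\mathbf n}_b)^2\rangle\le\frac{C\Delta}N,\qquad
\langle\hat n_{\alpha z}^2\rangle\le\frac C{N\Delta},\qquad
\langle\hat{\mathbf n}_\alpha^2\rangle=1+O(1/N).
\]
Consequently $\|O\Psi_M\|\to1$ and $\langle[O^\dagger,[H,O]]\rangle=\kappa[1+o(1)]$.

Let $\Phi$ be the part of $O\Psi_M$ orthogonal to $\Psi_{M+1}$. The same bounds, applied to (\ref{comm1}) and to $[W,O]$, give
\[
c\|\cK^{1/2}\Phi\|^2\le\langle\Phi,[H-E_0(M)]\Phi\rangle=\langle\Phi,[H,O]\Psi_M\rangle
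\le\frac{C\kappa(1+|M|)}{\sqrt\Delta}\|\cK^{1/2}\Phi\| .
\]
So $\Phi$ has norm $o(1)$ and contributes $o(\kappa)$ to the double commutator. By the spin flip, the same holds for $O^\dagger$. The sum rule therefore reads
\[
p_M[E_0(M+1)-E_0(M)]-p_{M-1}[E_0(M)-E_0(M-1)]=\kappa[1+o(1)],
\]
where $p_M=|\langle\Psi_{M+1},O\Psi_M\rangle|^2\to1$. Summing from $-M$ to $M$ and using $E_0(-M)=E_0(M)$ gives $E_0(M+1)-E_0(M)=\kappa(M+\frac12)[1+o(1)]$. Let $M_0=0$ or $\frac12$ for even or odd $N$.

\emph{For $g_e>g_z$, $N\Delta\to\infty$ and $M^2=o(N\Delta)$, the many-body levels thus satisfy}
\begin{equation}
\begin{split}
E_0(M)-E_0(M_0)&=\tfrac12\kappa(M^2-M_0^2)[1+o(1)],\\
E_n(M)-E_0(M)&=n\Delta[1+o(1)],
\end{split}\label{tower}
\end{equation}
\emph{the second line holding for fixed $n$ with $n\Delta\le c_0/2$.} This is the spectrum proposed in Ref.~\cite{geshi}. Higher oscillator levels are interleaved with the elementary excitations, and are contained in (\ref{spectrum}).

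Finally let $N_a=N_b$, and let $\mathcal G$ be the difference of the two lowest eigenvalues of $H$, counted with multiplicity. Let $\Gamma(\zeta)$ be the same quantity for $\mathbf L^2+\zeta n_z^2$ on the unit sphere. Multiplying the ground state of this rotor by $n_i$ gives a trial excited state, whence
\[
\Gamma\le\frac1{\max_i\langle n_i^2\rangle}-1 .
\]
For $\zeta\ne0$ the rotor ground energy is below $\zeta/3$, so $\langle n_z^2\rangle\ne\frac13$ and $\Gamma<2=\Gamma(0)$. The same bound gives $\Gamma\to0$ as $\zeta\to-\infty$, and $\limsup\Gamma\le1$ as $\zeta\to+\infty$. The latter limit equals one, since $M\ne0$ costs at least $M^2$ and the spacing at $M=0$ diverges.

We compare $\mathcal G$ with $\Gamma$ in three cases. For bounded $\zeta$, Eq.~(\ref{window}) applies. For $\zeta\to+\infty$, Eq.~(\ref{tower}) covers $M^2\le1+N^{3/4}\Delta$, with $\kappa=(g_e+g_z)/N$. For larger $|M|$, Eq.~(\ref{rotor}) gives $\lambda_0(M)-\lambda_0\ge\kappa M^2/2$, which dominates the error in (\ref{main}). Hence $\mathcal G=\frac12\kappa[1+o(1)]$.

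For $\zeta\to-\infty$ we may assume that the ground state is unique, so that $\langle S_{az}\rangle=0$. Now $x$ and $y$ are hard, and (\ref{hard}) and (\ref{hbound}) give $\langle\hat n_{\alpha x}^2+\hat n_{\alpha y}^2\rangle\le C/N\Delta$. Thus
\[
\mathcal G\le\frac{\langle[S_{az},[H,S_{az}]]\rangle}{2\langle S_{az}^2\rangle}\le\frac C{N^2\Delta}=o(1/N).
\]
Every sequence of parameters has a subsequence of one of these three types. \emph{For equal populations we therefore have, uniformly in the anisotropy,}
\begin{equation}
\mathcal G=\frac{g_e+g_z}{2N}\,[\Gamma(\zeta)+o(1)]. \label{gapscaling}
\end{equation}
As a function of $g_z$, the gap reaches its maximum $(2g_e/N)[1+o(1)]$ within $o(N^{-2})$ of $g_e$. The scaling function has a cusp there. The spherical harmonics $Y_{00}$, $Y_{1,\pm1}$ and $Y_{10}$ have $\langle n_z^2\rangle=\frac13$, $\frac15$ and $\frac35$, so to first order $\Gamma=2-2\zeta/15$ for $\zeta>0$, and $\Gamma=2-4|\zeta|/15$ for $\zeta<0$.

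\section{Summary and discussion}

We have obtained the low energy excitations of the mixture on both sides of the isotropic point and at that point, keeping all orbital modes. The four elementary excitations vary continuously through the transition. The homogeneous excitations are governed by $N\Delta$. On the easy-plane side they form the oscillator and tower of Ref.~\cite{geshi} when $N\Delta$ is large. They become the levels of a rotor on a sphere when it is of order one. The width $N^{-2}$ of this window is consistent with the exponent $1.94$ fitted in Ref.~\cite{wushi} to the shift of the single-mode fidelity peak.

Two different gaps should be distinguished at the entangled condensate with equal populations. The gap of the fourth branch, which is the one probed by Bragg scattering, closes. The gap above the many-body ground state has its maximum there. It is twice as large as just outside the window on the easy-plane side, but it is still of order $1/N$.

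The orbital fluctuations change the ground state energy at order one, so the single-mode wave function is not accurate. The single-mode level spacings survive because the self-energy is nearly the same for all the low states, as (\ref{flat}) shows.

Our proofs concern a uniform gas in the mean-field limit, and the constants depend on the box and on the range of the interaction. They do not cover traps, the dilute limit or the thermodynamic limit. We make no claim about multiplicities above the energy $c_0$. Nor do we determine the tunnel splitting deep in the easy-axis phase, which is smaller than the error in (\ref{main}).

\end{document}
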